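\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[capitalize]{cleveref}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oL}{o(|\Lambda|)}
\newcommand{\avg}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[Phase separation in the Hartree-Fock Hubbard model]{On Phase Separation in the Hartree-Fock Theory of the Doped Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been expected since the 1970s that holes added to the strongly repulsive Hubbard model gather in a ferromagnetic metal, leaving the rest of the system an undoped antiferromagnet. We prove that this picture is exact in unrestricted Hartree-Fock theory, for all sufficiently large finite $U$ and in every dimension. On the square lattice we determine the Hartree-Fock ground state energy per site at every density. The ground state is a saturated ferromagnet when the doping exceeds an explicit value $\delta_c\sim\sqrt{2/(\pi U)}$. At smaller doping it separates into a ferromagnetic phase and a N\'eel phase. No symmetry or collinearity is assumed, so stripes, spirals, canted states and polaron lattices are all excluded. The main tool is a commutator inequality, which resembles a method introduced for magic angle graphene.
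\end{abstract}

\maketitle

\section{Introduction}
How an antiferromagnetic insulator responds to doping is a central question about the Hubbard model. Even in Hartree-Fock theory there are many competing answers. Besides the homogeneous phases of Penn \cite{Penn}, computations produce stripes, spirals and mixtures of phases \cite{ZG,Igoshev,Scholle}. For strong repulsion $U$, Visscher \cite{Visscher} argued that the holes separate into a ferromagnetic region. Emery, Kivelson and Lin \cite{EKL} gave a similar argument for the $t$-$J$ model.

Much less has been proved. Bach, Lieb and Solovej \cite{BLS} determined the Hartree-Fock ground states at half-filling and treated $U=\infty$. At finite $U$ away from half-filling, Bach, Lieb and Travaglia \cite{BLT} proved saturated ferromagnetism at low density, among Slater determinants with a definite $z$-component of the spin. Langmann and Wallin \cite{LW} compared paramagnetic, ferromagnetic and N\'eel states, and found densities at which a mixture is better than all three. Such comparisons give upper bounds only. As far as we know, the unrestricted Hartree-Fock problem for the doped antiferromagnet has not been solved at any finite $U>0$.

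\subsection{Main Results}
We solve this problem in the thermodynamic limit for large $U$. The model has nearest neighbor hopping of strength one on $\mathbb Z^d$, and the minimization is over all Slater determinants. By particle-hole symmetry it is enough to consider densities $\rho\le1$.

\begin{result}[Informal Version of \cref{thm:energy}]
For $U\ge U_0(d)$ there is an explicit $\delta_c>0$, of order $U^{-d/(d+2)}$, with the following properties.
\begin{itemize}
\item For $\rho\le1-\delta_c$, the Hartree-Fock energy per site is that of the fully polarized Fermi sea. If $d\ge3$ we also require $\rho>CU^{-d/(d-2)}$, and a condition of this order is necessary.
\item For $1-\delta_c\le\rho\le1$, the energy is the linear interpolation between the polarized Fermi sea at density $1-\delta_c$ and the N\'eel state at density $1$.
\end{itemize}
\end{result}

These are identities at fixed $U$, with no error terms in $1/U$. Our second result describes the states which attain this energy.

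\begin{result}[Informal Version of \cref{thm:structure}]
At doping $0\le\delta\le\delta_c$, every state with the minimal energy per site is phase separated. A fraction $\delta/\delta_c$ of the lattice is ferromagnetic and carries the doped charge, the rest is antiferromagnetic, and the interface has vanishing density.
\end{result}

Parts of the proof resemble an argument of Stubbs, Becker and Lin \cite{SBL}. For flat-band models of twisted graphene, they write the Hartree-Fock energy in terms of squared norms of commutators. The commutators must vanish in a ground state. This gives Sylvester equations, whose translation breaking solutions are zero when the relevant spectra are disjoint, and it forces a form of ferromagnetism. See \cite{SRML,SZ} for later work on those models.

The doped Hubbard model has no flat band and is not frustration-free, and our argument rests on an inequality. We show that the excess kinetic energy controls the commutator of the local spin direction with functions of the hopping matrix. A Fourier mode of the spin direction is costly because it couples momenta on opposite sides of the Fermi level. When the spin direction is cut off to a subset of the lattice, the same inequality produces a surface tension. A Sylvester equation between the lower and upper Hubbard bands then separates the holes from the antiferromagnetic background, with errors that this surface tension absorbs.

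\subsection{Discussion and open question}
The closest rigorous result on phase separation that we know is due to Freericks, Lieb and Ueltschi \cite{FLU}. They prove segregation in the Falicov-Kimball model by adding a boundary term to the eigenvalue bound of Li and Yau \cite{LY}. \Cref{prop:holes} plays the same role here. In our setting the walls confining the holes are not given in advance. They are made of spins which can rotate continuously and which also generate a magnetic flux. Our estimate for the antiferromagnetic region is a local form of the bounds in \cite{KL,BLS}.

The argument also proves phase separation in de Gennes' double exchange model \cite{dG} at weak superexchange (\cref{cor:de}). We do not compute $U_0$, and we make no claim at moderate $U$, where stripes are seen numerically. Our theorems concern Hartree-Fock theory. Whether the many-body ground state of the Hubbard model phase separates at large $U$ is a question we leave open.

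\subsection{Organization}
The paper proceeds in the following order.
\begin{itemize}
\item \Cref{sec:hf} introduces the model and states the theorems.
\item \Cref{sec:ferro} proves the commutator inequality and applies it away from half-filling.
\item \Cref{sec:holes} bounds the energy of dilute holes in an arbitrary spin texture.
\item \Cref{sec:sylvester} treats densities near half-filling and completes the proofs.
\item \Cref{app:neel,app:phi} contain the proofs of two technical lemmas.
\end{itemize}

\subsection{Notation}
Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L$ even and large. We write $x\sim y$ for neighbors, and $\sum_{xy\subset\Omega}$ for a sum over the bonds with both ends in $\Omega$. The set of bonds with exactly one end in $\Omega$ is $\partial\Omega$. A function $w$ on the torus $\mathbb R^d/2\pi\mathbb Z^d$ is identified with a Fourier multiplier on $\ell^2(\Lambda;\CC^2)$. Its mean over the torus is $\avg w$, and $w_\pm=\max(\pm w,0)$. The distance from a momentum $q$ to $0$ in the torus is $|q|$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\sigma$ is the vector of Pauli matrices. Positive constants $c,C$ depend only on $d$ unless stated otherwise, and $\asymp$ means equality up to such constants. The symbol $\oL$ refers to $L\to\infty$ with all other parameters fixed.

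\section{Hartree-Fock Theory for the Hubbard Model}
\label{sec:hf}

\subsection{A Review of Unrestricted Hartree-Fock Theory}
The Hubbard Hamiltonian is
\[
\hat H=-\sum_{x}\sum_{y\sim x}\sum_{s=\uparrow,\downarrow}\hat c^\dagger_{xs}\hat c_{ys}+U\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow}.
\]
Its hopping matrix is $T=\eps-2d$, where $\eps(k)=\sum_i(2-2\cos k_i)$. A one-body reduced density matrix (1-RDM) is an operator $0\le\gamma\le1$ on $\ell^2(\Lambda;\CC^2)$, with $2\times2$ blocks $\gamma_{xy}$. Its Hartree-Fock energy is
\[
\mc E(\gamma)=\Tr(T\gamma)+U\sum_x\det\gamma_{xx}.
\]
Let $E_L(N)$ be the minimum of $\mc E$ subject to $\Tr\gamma=N$. By Lieb's variational principle \cite{Lieb}, for $U\ge0$ and integer $N$ this is also the minimum of $\langle\Psi,\hat H\Psi\rangle$ over $N$-electron Slater determinants. We write $e(\rho)=\lim E_L(N_L)/|\Lambda|$, where $N_L/|\Lambda|\to\rho$.

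Conjugation by $\Theta=(-1)^{x_1+\dots+x_d}$ sends $T$ to $-T$. The map $\gamma\mapsto1-\Theta\gamma\Theta$ therefore gives $e(2-\rho)=e(\rho)+U(1-\rho)$. We will mostly work with the functional
\[
\mc F_\mu(\gamma)=\mc E(\gamma)+\mu(|\Lambda|-\Tr\gamma).
\]

A \emph{texture} is a family of unit vectors $z_x\in\CC^2$. We regard it as the isometry $z:\ell^2(\Lambda)\to\ell^2(\Lambda;\CC^2)$ given by $(zf)(x)=f(x)z_x$. Put $\Pi=zz^\dagger$ and $\Pi^\perp=1-\Pi$. The blocks of $\Pi$ are $\Pi_x=\frac12(1+n_x\cdot\sigma)$, with unit vectors $n_x\in\mathbb R^3$. Let $z_x^\perp$ be a unit vector orthogonal to $z_x$. We measure misalignment by
\[
g_{xy}=|\langle z_x^\perp,z_y\rangle|^2=\tfrac14|n_x-n_y|^2,\qquad g_x=\sum_{y\sim x}g_{xy}.
\]
Every 1-RDM has a texture, defined by
\begin{equation}\label{eq:texture}
\gamma_{xx}=\lambda_x\Pi_x+s_x\Pi_x^\perp,\qquad 1\ge\lambda_x\ge s_x\ge0.
\end{equation}
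Thus $n_x$ is the direction of the local moment. If $\lambda_x=s_x$ we choose it arbitrarily.

\subsection{The Two Pure Phases}
For $0<\eta\le4d$ let
\[
p(\eta)=\avg{(\eta-\eps)_+}\asymp\eta^{1+d/2},\qquad p'(\eta)=\avg{\one_{\eps<\eta}}\asymp\eta^{d/2}.
\]
The function $p'$ is continuous and increases strictly from $0$ to $1$. The symmetry $T\mapsto-T$ gives $p(2d+\mu)-p(2d-\mu)=\mu$ for $|\mu|<2d$.

The \emph{ferromagnet} at chemical potential $\mu$ fills the states with $T<\mu$ with up spins. As $L\to\infty$, its density and energy per site are
\begin{equation}\label{eq:eF}
\rho=p'(2d+\mu)=1-p'(2d-\mu),\qquad e_{\rm F}(\rho)=-p(2d-\mu)-\mu(1-\rho).
\end{equation}

For large $U$, let $\Delta=U/2+O(1/U)$ be the positive solution of the gap equation
\begin{equation}\label{eq:gap}
\avg{R^{-1}}=2/U,\qquad R=(T^2+\Delta^2)^{1/2}.
\end{equation}
The \emph{N\'eel state} is $\gamma=\frac12\big(1-(T-\Delta\Theta\sigma_3)R^{-1}\big)$. It has density one. As $L\to\infty$, its kinetic energy per site is $-\avg R+2\Delta^2/U$ and $\det\gamma_{xx}=\frac14-\Delta^2/U^2$. Its energy per site is therefore $-a$, where
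\[
a=\avg R-\frac U4-\frac{\Delta^2}U=\frac{2d}U+O(U^{-3}).
\]
The two phases have the same value of $\mc F_\mu$ per site at $\mu=\mu_c$, where
\begin{equation}\label{eq:critical}
p(\eta_c)=a,\qquad\mu_c=2d-\eta_c,\qquad\delta_c=p'(\eta_c).
\end{equation}
For $d=2$ we have $p(\eta)\sim\eta^2/(8\pi)$, which gives $\delta_c\sim\sqrt{2/(\pi U)}$.

\subsection{The Ground State at Strong Coupling}

\begin{theorem}\label{thm:energy}
For each $d\ge1$ there are $U_0$ and $C_*$ such that the following holds for $U\ge U_0$. Let $\rho_*=0$ if $d\le2$, and $\rho_*=C_*U^{-d/(d-2)}$ if $d\ge3$. Then $e(\rho)$ exists for $\rho_*<\rho\le1$, and
\[
e(\rho)=\begin{cases}e_{\rm F}(\rho),&\rho_*<\rho\le1-\delta_c,\\ -a-\mu_c(1-\rho),&1-\delta_c\le\rho\le1.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:structure}
Let $U\ge U_0$ and $\rho_*<\rho\le1$. Let $\gamma=\gamma_L$ be 1-RDMs with $\Tr\gamma/|\Lambda|\to\rho$ and $\mc E(\gamma)/|\Lambda|\to e(\rho)$, and let $n_x$ be the directions of their local moments. Then there are sets $\Omega=\Omega_L\subset\Lambda$, with complements $S$, such that
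\[
\frac{|S|}{|\Lambda|}\to\min\Big(1,\frac{1-\rho}{\delta_c}\Big),\qquad\sum_{x\in\Omega}(1-\Tr\gamma_{xx})=\oL,
\]
and
\[
|\partial\Omega|+\sum_{xy\subset S}|n_x-n_y|^2+\sum_{xy\subset\Omega}|n_x+n_y|^2=\oL.
\]
\end{theorem}

\begin{remark}
For $d\ge3$ the order of $\rho_*$ is optimal. The unpolarized Fermi sea has energy $2e_{\rm F}(\rho/2)+U\rho^2/4$ per site, which is less than $e_{\rm F}(\rho)$ when $U\rho<c\rho^{2/d}$.
\end{remark}

\section{Generalized Ferromagnetism for a Fermi Sea}
\label{sec:ferro}

\subsection{The Commutator Inequality}
Fix $0<\eta<4d$, and write $\xi=\eps-\eta$ and $p=p(\eta)$. Take a texture $z$, a set $S\subset\Lambda$, and an operator $0\le\omega\le1$ on $\ell^2(\Lambda)$. The operator $\omega$ describes fermions whose spins follow the texture. Put $\zeta=\one_Sz$ and $Z=\zeta\zeta^\dagger=\one_S\Pi$, and define
\[
\mc X=\Tr\big(\zeta^\dagger\min(\xi_+,\eta)\zeta\,\omega\big)\ge0,\qquad
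\mc Y=\Tr\big(\zeta^\dagger\xi_-\zeta\,(1-\omega)\big)\ge0.
\]
These measure the particles above the Fermi level and the vacancies below it. For $x\in S$, the diagonal entry $(\zeta^\dagger\xi_-\zeta)_{xx}$ is a Riemann sum $p_L=p+O(1/L)$. Hence
\begin{equation}\label{eq:Y}
\Tr(\zeta^\dagger\xi_-\zeta\,\omega)=p|S|-\mc Y+\oL.
\end{equation}
Dropping $\mc Y$ here is the argument of \cite{LY}. Throughout \cref{sec:ferro,sec:holes}, error terms are uniform in $z$, $S$ and $\omega$.

Let $\hat Z(q)=|\Lambda|^{-1/2}\sum_xe^{-iq\cdot x}Z_x$. The block of $Z$ from momentum $k$ to $k+q$ is $|\Lambda|^{-1/2}\hat Z(q)$. We quantify the translation breaking of $Z$ by
\[
D=\sum_q\min\big(|q|^2/\eta,\,1\big)\|\hat Z(q)\|_F^2.
\]
This quantity controls all the commutators that we will need.

\begin{lemma}\label{lem:comm}
Suppose that $w$ is supported in $\{\eps\le3\eta\}$, that $|w|\le A$, and that $w$ has Lipschitz constant at most $A/\sqrt\eta$. Then $\|[w,Z]\|_F^2\le CA^2\eta^{-1}pD$ for large $L$.
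\end{lemma}
\begin{proof}
We have
\[
\|[w,Z]\|_F^2=\sum_q\|\hat Z(q)\|_F^2\,\frac1{|\Lambda|}\sum_k|w(k+q)-w(k)|^2.
\]
The inner sum has at most $C\eta^{d/2}|\Lambda|$ nonzero terms. Each is at most $4A^2\min(|q|^2/\eta,1)$.
\end{proof}

Since $|\nabla\eps|\le2\sqrt\eps$, the lemma applies to $\xi_-$ and to $(2\eta-\eps)_+$ with $A=C\eta$.

To bound $D$ by the energy, we use that every translation moves part of the Fermi sea above the Fermi level. The following lemma is proved in \cref{app:phi}.

\begin{lemma}\label{lem:phi}
Let $\Phi(q)$ be the mean over $k$ of $\min\big(\xi_+(k+q),\xi_-(k)\big)$. If $\eta\le2d$, then $\Phi(q)\ge cp\min(|q|^2/\eta,1)$. For any $\eta_0>0$ the same holds for $\eta\le4d-\eta_0$, with $c$ depending also on $\eta_0$.
\end{lemma}

\begin{proposition}[Generalized Ferromagnetism]\label{prop:stiff}
For $\eta$ and $c$ as in \cref{lem:phi},
\[
\mc X+\mc Y\ge\tfrac12cpD-\oL.
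\]
\end{proposition}
\begin{proof}
For $0<t<\eta$ let $A_t=\zeta^\dagger\one_{\xi>t}\zeta$ and $B_t=\zeta^\dagger\one_{\xi<-t}\zeta$. Both lie between $0$ and $1$. Inserting $1=\omega+(1-\omega)$ between the square roots gives
\[
\|A_t^{1/2}B_t^{1/2}\|_F\le\big(\Tr A_t\omega\big)^{1/2}+\big(\Tr B_t(1-\omega)\big)^{1/2}.
\]
The square of the left side is
\[
\|\one_{\xi>t}\,Z\,\one_{\xi<-t}\|_F^2=\sum_q\|\hat Z(q)\|_F^2\,\frac{\#\{k:\xi(k+q)>t,\ \xi(k)<-t\}}{|\Lambda|}.
\]
Integrating over $t$, we obtain
\[
2(\mc X+\mc Y)\ge\sum_q\|\hat Z(q)\|_F^2\big(\Phi(q)-C/L\big).
\]
Since $\sum_q\|\hat Z(q)\|_F^2=|S|$, the claim follows from \cref{lem:phi}.
\end{proof}

We also need to know that sites of low density are costly.

\begin{lemma}\label{lem:count}
Let $S'=\{x\in S:\omega_{xx}\le p/(32\eta)\}$. Then $p|S'|\le4\mc Y$ for large $L$.
\end{lemma}
\begin{proof}
Let $f=\one_{S'}$ and $B=\zeta^\dagger\xi_-\zeta$. Expanding $(1-f)(1-\omega)(1-f)\ge0$ shows that $1-\omega\ge f-f\omega-\omega f$. We have $0\le B\le\eta$, and $p_L\ge p/2$ for large $L$. Thus for $x\in S'$,
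\[
|(\omega B)_{xx}|\le(\omega_{xx}\,\eta p_L)^{1/2}\le p_L/4.
\]
Hence $\mc Y=\Tr B(1-\omega)\ge p_L|S'|/2\ge p|S'|/4$.
\end{proof}

\subsection{Application Away from Half-Filling}

\begin{proposition}\label{prop:away}
For every $\eta_0>0$ there are $c,C$, depending on $d$ and $\eta_0$, with the following property. Let $\eta=2d+\mu\in(0,4d-\eta_0]$ and $U\ge C\eta^{1-d/2}$. Then every 1-RDM satisfies
\[
\mc F_\mu(\gamma)\ge-p(2d-\mu)|\Lambda|+c\,p(\eta)\sum_xg_x-\oL.
\]
\end{proposition}
\begin{proof}
Use the texture \eqref{eq:texture}, with $S=\Lambda$ and $\omega=z^\dagger\gamma z$. Then $\omega_{xx}=\lambda_x$. We have
\[
T-\mu=\xi\ge\min(\xi,\eta)=\eta-w,\qquad w=(2\eta-\eps)_+.
\]
Split $\Tr(\min(\xi,\eta)\gamma)$ into blocks according to $\Pi$ and $\Pi^\perp$. By \eqref{eq:Y}, the $\Pi$ block is $\mc X+\mc Y-p|\Lambda|+\oL$. The $\Pi^\perp$ block is at least $-\eta\sum_xs_x$. By \cref{lem:comm}, the two remaining blocks have total absolute value at most
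\[
2\|\Pi^\perp[w,\Pi]\|_F\,\|\gamma\Pi^\perp\|_F\le C(\eta pD)^{1/2}\Big(\sum_xs_x\Big)^{1/2}.
\]
Apply \cref{prop:stiff} to half of $\mc X+\mc Y$, and use Young's inequality. For some constant $C_1$ this gives
\[
\mc E(\gamma)-\mu\Tr\gamma\ge-p|\Lambda|+\tfrac12\mc Y+cpD+\sum_x(U\lambda_x-C_1\eta)s_x-\oL.
\]
A term of the last sum can be negative only if $\lambda_x<\theta:=C_1\eta/U$. It is then at least $-C_1\eta\theta$, because $s_x\le\lambda_x$. The hypothesis on $U$ makes $\eta\theta/p$ as small as we wish. By \cref{lem:count} there are at most $4\mc Y/p$ such terms, and $\mc Y/2$ absorbs them.

Finally, $\sum_xg_x\le CD$ by Plancherel's theorem, and $\mu-p(2d+\mu)=-p(2d-\mu)$.
\end{proof}

\section{Dilute Holes in a Spin Texture}
\label{sec:holes}
Near half-filling the antiferromagnet is a real competitor, and the constant in \cref{prop:stiff} is no longer sufficient. We now show that a region where the texture varies quickly loses the \emph{entire} energy $p$ per site, and that its boundary costs more.

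Given an integer $r\ge2$, divide each coordinate circle into intervals of between $r$ and $2r$ sites. This partitions $\Lambda$ into boxes. Let $\Omega_r(z)$ be the union of the boxes which contain a site with $g_x>1/r$. For any $\Omega\subset\Lambda$ with complement $S$, define
\[
\mc R=|\partial\Omega|+\sum_{x\in S}g_x+\sum_{x\in\Omega}\omega_{xx}.
\]

\begin{proposition}[Surface Tension]\label{prop:holes}
For every $M\ge1$ there are $r$ and $\eta_0\in(0,1]$ with the following property. For $0<\eta\le\eta_0$, every texture $z$, every $0\le\omega\le1$, and $\Omega=\Omega_r(z)$,
\[
\Tr\big(z^\dagger(\eps-\eta)z\,\omega\big)\ge-p(\eta)|S|+Mp(\eta)\mc R-\oL.
\]
\end{proposition}
\begin{proof}
We use the notation of \cref{sec:ferro} with this set $S$. Constants $C_r$ may depend on $r$, and $\eta$ is taken small depending on $r$. Put
\[
u=z\omega^{1/2},\qquad u_S=Zu,\qquad u_\Omega=(1-Z)u=\one_\Omega u,\qquad\mc A=\Tr(u^\dagger\xi_+u).
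\]
Note that $\|u\|\le1$ and that $Z$ is a projection. Let $u(x)$ consist of the two rows of $u$ at site $x$. Then $\|u(x)\|_F^2=\omega_{xx}$ and $\Pi_x^\perp u(x)=0$.

\emph{Step 1: the holes avoid $\Omega$.} Let $\nabla$ range over the $2d$ nearest neighbor difference operators, and set
\[
\mc G=\sum_\nabla\|(1-Z)\nabla u\|_F^2=\sum_y\sum_{x\sim y}\|(1-Z_y)(u(x)-u(y))\|_F^2.
\]
Each term is at least $\|\Pi_y^\perp u(x)\|_F^2=g_{xy}\omega_{xx}$, and it equals $\|u(x)-u(y)\|_F^2$ when $y\in\Omega$. So $\mc G$ controls $u$ at one site of each box of $\Omega$, and controls its differences throughout that box. Consequently
\begin{equation}\label{eq:G}
\sum_xg_x\omega_{xx}\le\mc G,\qquad\|u_\Omega\|_F^2\le C_r\mc G.
\end{equation}

Let $\chi=\min(1,(3-\eps/\eta)_+)$ and write $u=(1-\chi)u+\chi u_\Omega+\chi u_S$. We have $\sum_\nabla\nabla^\dagger\nabla=2\eps$, and $\eps\le2\xi$ on the support of $1-\chi$. Thus
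\[
\sum_\nabla\|\nabla(1-\chi)u\|_F^2\le4\mc A,\qquad\sum_\nabla\|\nabla\chi u_\Omega\|_F^2\le6\eta\|u_\Omega\|_F^2.
\]
The third piece is a commutator, namely $(1-Z)\nabla\chi u_S=(1-Z)[\nabla\chi,Z]u$. By \cref{lem:comm} with $A=C\sqrt\eta$, its squared Frobenius norm is at most $CpD$. Hence $\mc G\le C(\mc A+\eta\|u_\Omega\|_F^2+pD)$. For small $\eta$, this and \eqref{eq:G} give
\begin{equation}\label{eq:avoid}
\mc G+\|u_\Omega\|_F^2\le C_r(\mc A+pD).
\end{equation}

\emph{Step 2: the bulk term.} Since $u_S=u-u_\Omega$, we have $\mc X\le2\mc A+2\eta\|u_\Omega\|_F^2$. For small $\eta$, \cref{prop:stiff} and \eqref{eq:avoid} therefore imply
\begin{equation}\label{eq:D}
pD\le C(\mc A+\mc Y)+\oL,
\end{equation}
with $C$ independent of $r$. Next, $\Tr(u_\Omega^\dagger\xi_-u_S)=\Tr(u_\Omega^\dagger[\xi_-,Z]u)$. By \cref{lem:comm} and \eqref{eq:avoid},
\begin{align*}
\Tr(u^\dagger\xi_-u)-\Tr(u_S^\dagger\xi_-u_S)
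&\le C(\eta pD)^{1/2}\|u_\Omega\|_F+\eta\|u_\Omega\|_F^2\\
&\le C_r\sqrt\eta\,(\mc A+pD).
\end{align*}
The term $\Tr(u_S^\dagger\xi_-u_S)$ is given by \eqref{eq:Y}. Using \eqref{eq:D}, we conclude for small $\eta$ that
\begin{equation}\label{eq:bulk}
\Tr(u^\dagger\xi u)\ge-p|S|+\tfrac12(\mc A+\mc Y)-\oL.
\end{equation}

\emph{Step 3: the remainder.} The boxes have sides at least $r$. Each bond of $\partial\Omega$ in direction $i$ thus gives $r$ sites $x$ with $\|Z_{x+re_i}-Z_x\|_F=1$, and different bonds in that direction give different sites. If $\eta r^2\le4$, Plancherel's theorem yields
\[
r|\partial\Omega|\le\sum_i\sum_q|e^{irq_i}-1|^2\|\hat Z(q)\|_F^2\le4dD.
\]
On $S$ we have $g_x\le1/r$. Separating the set $S'$ of \cref{lem:count} from the rest of $S$, and using \eqref{eq:G}, we get
\[
p\sum_{x\in S}g_x\le\frac4r\mc Y+32\eta\,\mc G.
\]
Finally, $p\sum_{x\in\Omega}\omega_{xx}\le\eta\|u_\Omega\|_F^2$. By \eqref{eq:avoid} and \eqref{eq:D}, these three bounds add up to
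\[
p\mc R\le(C/r+C_r\eta)(\mc A+\mc Y)+\oL.
\]
Choose $r$, and then $\eta_0$, so that $C/r+C_r\eta_0\le1/(2M)$. The claim follows from \eqref{eq:bulk}.
\end{proof}

\section{The Sylvester Equation and Phase Separation}
\label{sec:sylvester}
We cannot apply \cref{prop:holes} directly to the vacancies $1-z^\dagger\gamma z$. Even in the N\'eel state these have density of order $U^{-2}$, and an error of any fixed size per site would destroy the exact result. We therefore define the holes relative to the lower band of the Fock operator.

Until \cref{sec:proofs}, we assume that $1\le\mu\le2d$ and that $U$ is large.

\subsection{The Fock Operator}
Let $\gamma^0=\gamma^0_L$ be any 1-RDMs with $\mc F_\mu(\gamma^0)\le\min\mc F_\mu+\oL$. In the spirit of Ekeland's principle \cite{Ekeland}, let $\gamma$ minimize
\[
\mc F_\mu(\gamma)+\frac14\sum_x\|\gamma_{xx}-\gamma^0_{xx}\|_F^2
\]
over all 1-RDMs. Put $W_x=\frac12(\gamma_{xx}-\gamma^0_{xx})$. Comparison with $\gamma^0$ and the Cauchy-Schwarz inequality give
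\begin{equation}\label{eq:W}
\mc F_\mu(\gamma)\le\mc F_\mu(\gamma^0),\qquad\|W_x\|\le1,\qquad\sum_x\|W_x\|=\oL.
\end{equation}
From now on $z,\lambda,s$ are defined by \eqref{eq:texture} for this $\gamma$. For $2\times2$ matrices,
\begin{equation}\label{eq:det}
\det(A+B)=\det A+\Tr\big((\Tr A-A)B\big)+\det B.
\end{equation}
The first order condition at $\gamma$ is therefore
\[
\one_{H<\mu}\le\gamma\le\one_{H\le\mu},\qquad H=T+Us\Pi+U\lambda\Pi^\perp+W.
\]
In particular, $\gamma$ commutes with $H$.

We claim that
\begin{equation}\label{eq:lambda}
\lambda_x\ge c\quad\text{for every }x.
\end{equation}
To see this, set the rows and columns of $\gamma$ at $x$ to zero, and then place one up-spin electron at $x$. Since $|\Tr\gamma_{xy}|\le2\sqrt{\lambda_x}$, the penalized functional increases by at most $8d\sqrt{\lambda_x}+\mu(2\lambda_x-1)+\frac12$. This quantity must be nonnegative. As $1\le\mu\le2d$, \eqref{eq:lambda} follows.

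\subsection{The Lower Hubbard Band}
If $Q$ is a spectral projection of $H$, then $Y=\Pi^\perp Q$ solves the Sylvester equation
\[
(\Pi^\perp H\Pi^\perp)Y-Y(HQ)=-\Pi^\perp(T+W)\Pi Q.
\]
When $\|HQ\|\le C$, the spectra of the two coefficients are at distance at least $cU$, by \eqref{eq:lambda}. We need the resulting bound on $Y$ one row at a time. Write $\phi_x$ and $\phi_x^\perp$ for the vectors supported at $x$ with values $z_x$ and $z_x^\perp$.

\begin{lemma}\label{lem:sylvester}
The projection $P=\one_{H\le2d+2}$ has rank $|\Lambda|$. The numbers
\[
\tau_x=\|P\phi_x^\perp\|^2+\|(1-P)\phi_x\|^2
\]
satisfy $\tau_x\le CU^{-2}$. For every $\Omega\subset\Lambda$ with complement $S$,
\[
\sum_{x\in S}\tau_x\le CU^{-2}\Big(|\partial\Omega|+\sum_{x\in S}g_x\Big)+\oL.
\]
\end{lemma}
\begin{proof}
Let $Q$ be a spectral projection with $\|HQ\|\le2d+2$. Apply $Q$ to the identity $U\lambda_x\phi_x^\perp=(H-W-T)\phi_x^\perp$, and expand $T\phi_x^\perp$ in the vectors $\phi_y,\phi_y^\perp$. This gives
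\begin{equation}\label{eq:row}
(U\lambda_x-2d-2)\|Q\phi_x^\perp\|\le\|W_x\|+\sum_{y\sim x}\big(\sqrt{g_{xy}}+\|Q\phi_y^\perp\|\big).
\end{equation}
Since $H\ge-2d-1$, we may take $Q=\one_{H\le\mu}$. We find $s_x\le CU^{-2}$, so that $Us_x\le1$ and $\|H-U\lambda\Pi^\perp\|\le2d+2$. By Weyl's inequality, $H$ has exactly $|\Lambda|$ eigenvalues in $[-2d-2,2d+2]$, and all the others are at least $cU$.

Now apply $1-P$ to $H\phi_x=(Us_x+W+T)\phi_x$. In the same way,
\[
(cU-1)\|(1-P)\phi_x\|\le\|W_x\|+\sum_{y\sim x}\big(\sqrt{g_{xy}}+\|(1-P)\phi_y\|\big).
\]
Together with \eqref{eq:row} for $Q=P$, this shows that
\[
\tau_x\le CU^{-2}\Big(\|W_x\|^2+g_x+\sum_{y\sim x}\tau_y\Big).
\]
The first bound follows because $\tau_y\le2$. For the second, sum over $x\in S$, absorb the terms with $y\in S$ into the left side, and use \eqref{eq:W}.
\end{proof}

We can now define the holes, and the local moments $m_x\in\mathbb R^3$ of the filled band:
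\[
\gamma_h=P-\gamma\ge0,\qquad\omega=z^\dagger\gamma_hz,\qquad P_{xx}=\tfrac12\Tr P_{xx}+m_x\cdot\sigma.
\]
Let $T_\Omega=\one_\Omega T\one_\Omega$ and $\mc N=\sum_{xy\subset\Omega}|m_x+m_y|^2$. The next lemma is proved in \cref{app:neel}.

\begin{lemma}\label{lem:neel}
For every $\Omega\subset\Lambda$,
\[
\Tr(T_\Omega P)+U\sum_{x\in\Omega}\Big(\frac14-|m_x|^2\Big)\ge-a|\Omega|+\frac{\mc N}{4U}-\frac CU|\partial\Omega|-\oL.
\]
\end{lemma}

\begin{proposition}\label{prop:split}
There is $C_0=C_0(d)$ such that, for every $\Omega\subset\Lambda$,
\[
\mc F_\mu(\gamma)\ge-a|\Omega|+\Tr\big(z^\dagger(\mu-T)z\,\omega\big)-\frac{C_0}U\mc R+\frac{\mc N}{4U}+\Tr(\Pi^\perp\gamma_h)-\oL.
\]
\end{proposition}
\begin{proof}
Since $\Tr P=|\Lambda|$, \eqref{eq:det} gives the identity
\begin{equation}\label{eq:identity}
\mc F_\mu(\gamma)=\mc E(P)-\Tr\big((H-W-\mu)\gamma_h\big)-U\sum_x\det(\gamma_h)_{xx}.
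\end{equation}
By \eqref{eq:W}, the traces involving $W$, here and below, are $\oL$.

We begin with $\mc E(P)$. Using $\sum_x(\Tr P_{xx}-1)=0$ and $|m_x|\le\frac12$, we have
\[
\sum_x\det P_{xx}=\sum_x\Big(\frac{(\Tr P_{xx}-1)^2}4+\frac14-|m_x|^2\Big)\ge\sum_{x\in\Omega}\Big(\frac14-|m_x|^2\Big).
\]
For $x\sim y$, expand $\Tr P_{xy}$ in the bases $z_x,z_x^\perp$ and $z_y,z_y^\perp$. Since $\langle\phi_x,P\phi_y\rangle=-\langle\phi_x,(1-P)\phi_y\rangle$,
\[
|\Tr P_{xy}|\le2\sqrt{\tau_x\tau_y}+\sqrt{g_{xy}}\big(\sqrt{\tau_x}+\sqrt{\tau_y}\big)\le CU(\tau_x+\tau_y)+g_{xy}/U.
\]
By \cref{lem:sylvester}, the sum of this over the bonds not contained in $\Omega$ is at most $C\mc R/U+\oL$. \Cref{lem:neel} now gives
\begin{equation}\label{eq:EP}
\mc E(P)\ge-a|\Omega|+\frac{\mc N}{4U}-\frac CU\mc R-\oL.
\end{equation}

We turn to the holes. Let $\psi$ be a unit eigenvector of $H$ in the range of $P$, with eigenvalue $\nu$. Write $\psi_1=\Pi\psi$ and $\psi_2=\Pi^\perp\psi$. From $(H-\nu)\psi_1=-(H-\nu)\psi_2$ we get $\langle\psi_1,(H-\nu)\psi_1\rangle=\langle\psi_2,(H-\nu)\psi_2\rangle$. By \eqref{eq:lambda}, for large $U$,
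\[
\langle\psi_1,(H-\mu)\psi_1\rangle=\nu-\mu+\langle\psi_2,(H-2\nu+\mu)\psi_2\rangle\ge\nu-\mu+\|\psi_2\|^2.
\]
Summing over a common eigenbasis of $H$ and $\gamma_h$, we obtain
\begin{equation}\label{eq:holeenergy}
-\Tr\big((H-\mu)\gamma_h\big)\ge\Tr\big(z^\dagger(\mu-T)z\,\omega\big)-U\sum_xs_x\omega_{xx}+\Tr(\Pi^\perp\gamma_h)-\oL.
\end{equation}
Both $\gamma$ and $\gamma_h$ are bounded by $P$, so $s_x\le\tau_x$ and $\det(\gamma_h)_{xx}\le\tau_x\omega_{xx}$. Use $\tau_x\le CU^{-2}$ on $\Omega$, and $\omega_{xx}\le1$ on $S$. Then \cref{lem:sylvester} gives
\[
U\sum_x\tau_x\omega_{xx}\le C\mc R/U+\oL.
\]
Inserting this, \eqref{eq:EP} and \eqref{eq:holeenergy} into \eqref{eq:identity} proves the proposition.
\end{proof}

\subsection{Application to the Hubbard Model}
\label{sec:proofs}

\begin{proof}[Proof of \cref{thm:energy,thm:structure}]
Take $r$ and $\eta_0$ from \cref{prop:holes} with $M=C_0+1$. They depend only on $d$. Let $U_0$ be so large that the results above apply, and that $a\ge1/U$ and $\eta_c<\eta_0$ for $U\ge U_0$.

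If $\rho\le1-\delta_c$, define $\mu\le\mu_c$ by \eqref{eq:eF}. Otherwise let $\mu=\mu_c$. In both cases, \cref{thm:energy} asserts that
\[
e(\rho)=-p(2d-\mu)-\mu(1-\rho).
\]
For the upper bound, use the ferromagnet in the first case. In the second case, restrict the ferromagnet at $\mu_c$ to a slab of volume fraction $(1-\rho)/\delta_c+o(1)$, restrict the N\'eel state to the complement, and take the direct sum. The interface changes the energy by $O(L^{d-1})$. In either case, we correct the trace by a convex combination with $0$ or $1$ of weight $o(1)$.

For the lower bound it suffices to prove
\begin{equation}\label{eq:goal}
\min\mc F_\mu\ge-p(2d-\mu)|\Lambda|-\oL.
\end{equation}
Once this is known, any sequence as in \cref{thm:structure} minimizes $\mc F_\mu$ up to $\oL$.

\emph{Case 1: $\mu\le2d-\eta_0$.} We have $\rho\asymp(2d+\mu)^{d/2}$, so \cref{prop:away} applies if $U_0$ and $C_*$ are large. It gives \eqref{eq:goal}, and it gives \cref{thm:structure} with $\Omega=\emptyset$.

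\emph{Case 2: $2d-\eta_0<\mu\le\mu_c$.} Put $\eta=2d-\mu$, so that $p=p(\eta)\ge a\ge1/U$. Let $\gamma^0$ minimize $\mc F_\mu$ up to $\oL$, construct $\gamma,z,\omega$ as above, and let $\Omega=\Omega_r(z)$. Conjugation by $\Theta$ turns $\mu-T$ into $\eps-\eta$ and does not change the diagonal of $\omega$. We may therefore insert \cref{prop:holes}, applied to $\Theta\omega\Theta$, into \cref{prop:split}. The result is
\begin{equation}\label{eq:master}
\mc F_\mu(\gamma^0)+p|\Lambda|\ge(p-a)|\Omega|+p\mc R+\frac{\mc N}{4U}+\Tr(\Pi^\perp\gamma_h)-\oL.
\end{equation}
The four main terms on the right are nonnegative. This proves \eqref{eq:goal}, and hence \cref{thm:energy}.

Now let $\gamma^0$ be the sequence in \cref{thm:structure}. Each of the four terms in \eqref{eq:master} is then $\oL$. In particular,
\[
|\partial\Omega|+\sum_{x\in S}g_x+\sum_{x\in\Omega}\Tr(\gamma_h)_{xx}+\mc N=\oL.
\]
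So $\gamma_{xx}$ and $P_{xx}$ agree on $\Omega$ up to a total error $\oL$. The local moment of $\gamma$ is $\frac12(\lambda_x-s_x)n_x$, and its length is at least $c$. Therefore $\mc N=\oL$ implies $\sum_{xy\subset\Omega}|n_x+n_y|^2=\oL$. Moreover,
\[
\Big|\sum_{x\in\Omega}(1-\Tr P_{xx})\Big|=\Big|\sum_{x\in S}(1-\Tr P_{xx})\Big|\le\sum_{x\in S}\tau_x=\oL,
\]
which gives the statement about the charge in $\Omega$. These conclusions pass from $\gamma$ to $\gamma^0$ by \eqref{eq:W}, since the directions of the two local moments at $x$ differ by at most $C\|W_x\|$.

It remains to find $|S|$. If $\mu<\mu_c$, then $p>a$, and \eqref{eq:master} gives $|\Omega|=\oL$. If $\mu=\mu_c$, then \cref{prop:split} and $\mc R=\oL$ give
\[
\Tr\big(z^\dagger(\mu_c-T)z\,\omega\big)\le-p(\eta_c)|S|+\oL.
\]
The set $\Omega_r(z)$ does not depend on $\eta$. Subtracting \cref{prop:holes} at any fixed $\eta'\in(0,\eta_0]$, we find
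\[
(\eta'-\eta_c)\Tr\omega\le\big(p(\eta')-p(\eta_c)\big)|S|+\oL.
\]
Let $L\to\infty$, and then let $\eta'\to\eta_c$ from both sides. This shows that $\Tr\omega=\delta_c|S|+\oL$. On the other hand,
\[
\Tr\omega=\Tr\gamma_h-\Tr(\Pi^\perp\gamma_h)=(1-\rho)|\Lambda|+\oL.
\]
Hence $|S|/|\Lambda|\to(1-\rho)/\delta_c$.
\end{proof}

\subsection{Extension to the Double Exchange Model}
In the double exchange model with superexchange $J>0$ \cite{dG}, the texture is a configuration of classical spins, and the spins of the carriers are locked to it. Up to a constant, the energy is
\[
\mc E_{\rm DE}(z,\omega)=\Tr(z^\dagger Tz\,\omega)+J\sum_{xy\subset\Lambda}(n_x\cdot n_y-1),\qquad0\le\omega\le1.
\]
De Gennes proposed that light doping cants the spins uniformly. For small $J$ the system phase separates instead.

\begin{corollary}\label{cor:de}
Let $J>0$ be sufficiently small, and define $\eta$ by $p(\eta)=2dJ$. At carrier density $0\le\delta\le p'(\eta)$, the minimal energy per site converges to $-2dJ+(\eta-2d)\delta$. For every sequence attaining this limit, there are sets $\Omega$, with complements $S$, which satisfy the last display of \cref{thm:structure}.
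\end{corollary}
\begin{proof}
A ferromagnetic slab of carrier density $p'(\eta)$, next to an empty N\'eel slab, gives the upper bound. For the lower bound, note that $n_x\cdot n_y-1=-2g_{xy}$ and $1-g_{xy}=\frac14|n_x+n_y|^2$. There are at most $d|\Omega|$ bonds inside $\Omega$, and every other bond has an end in $S$. Since $2J\le p$, \cref{prop:holes} with $M=2$ gives
\[
\mc E_{\rm DE}-(\eta-2d)\Tr\omega\ge-2dJ|\Lambda|+p\mc R+\frac J2\sum_{xy\subset\Omega}|n_x+n_y|^2-\oL.
\]
Both claims follow.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLS} V. Bach, E. H. Lieb, and J. P. Solovej. Generalized Hartree-Fock theory and the Hubbard model. \emph{J. Stat. Phys.}, 76:3--89, 1994.
\bibitem{BLT} V. Bach, E. H. Lieb, and M. V. Travaglia. Ferromagnetism of the Hubbard model at strong coupling in the Hartree-Fock approximation. \emph{Rev. Math. Phys.}, 18:519--543, 2006.
\bibitem{dG} P.-G. de Gennes. Effects of double exchange in magnetic crystals. \emph{Phys. Rev.}, 118:141--154, 1960.
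\bibitem{Ekeland} I. Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.}, 47:324--353, 1974.
\bibitem{EKL} V. J. Emery, S. A. Kivelson, and H. Q. Lin. Phase separation in the $t$-$J$ model. \emph{Phys. Rev. Lett.}, 64:475--478, 1990.
\bibitem{FLU} J. K. Freericks, E. H. Lieb, and D. Ueltschi. Segregation in the Falicov-Kimball model. \emph{Commun. Math. Phys.}, 227:243--279, 2002.
\bibitem{Igoshev} P. A. Igoshev, M. A. Timirgazin, A. A. Katanin, A. K. Arzhnikov, and V. Yu. Irkhin. Incommensurate magnetic order and phase separation in the two-dimensional Hubbard model with nearest- and next-nearest-neighbor hopping. \emph{Phys. Rev. B}, 81:094407, 2010.
\bibitem{KL} T. Kennedy and E. H. Lieb. An itinerant electron model with crystalline or magnetic long range order. \emph{Physica A}, 138:320--358, 1986.
\bibitem{LW} E. Langmann and M. Wallin. Mean field magnetic phase diagrams for the two dimensional $t$-$t'$-$U$ Hubbard model. \emph{J. Stat. Phys.}, 127:825--840, 2007.
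\bibitem{LY} P. Li and S.-T. Yau. On the Schr\"odinger equation and the eigenvalue problem. \emph{Commun. Math. Phys.}, 88:309--318, 1983.
\bibitem{Lieb} E. H. Lieb. Variational principle for many-fermion systems. \emph{Phys. Rev. Lett.}, 46:457--459, 1981.
\bibitem{Penn} D. R. Penn. Stability theory of the magnetic phases for a simple model of the transition metals. \emph{Phys. Rev.}, 142:350--365, 1966.
\bibitem{Scholle} R. Scholle, P. M. Bonetti, D. Vilardi, and W. Metzner. Comprehensive mean-field analysis of magnetic and charge orders in the two-dimensional Hubbard model. \emph{Phys. Rev. B}, 108:035139, 2023.
\bibitem{SBL} K. D. Stubbs, S. Becker, and L. Lin. On the Hartree-Fock ground state manifold in magic angle twisted graphene systems. arXiv preprint, March 2024.
\bibitem{SRML} K. D. Stubbs, M. Ragone, A. H. MacDonald, and L. Lin. The many-body ground state manifold of flat band interacting Hamiltonian for magic angle twisted bilayer graphene. arXiv:2503.20060, 2025.
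\bibitem{SZ} K. D. Stubbs and M. Zworski. Hartree-Fock coercivity for twisted bilayer graphene. arXiv:2608.23884, 2026.
\bibitem{Visscher} P. B. Visscher. Phase separation instability in the Hubbard model. \emph{Phys. Rev. B}, 10:943--945, 1974.
\bibitem{ZG} J. Zaanen and O. Gunnarsson. Charged magnetic domain lines and the magnetism of high-$T_c$ oxides. \emph{Phys. Rev. B}, 40:7391--7394, 1989.
\end{thebibliography}

\appendix

\section{Proof of \cref{lem:neel}}
\label{app:neel}
All traces in this appendix are over $\ell^2(\Omega;\CC^2)$. Let $V$ be multiplication by $Um_x\cdot\sigma$, and let $X=T_\Omega-V$. Then $\Tr X=0$ and $\Tr(VP)=2U\sum_{x\in\Omega}|m_x|^2$. Since $0\le\one_\Omega P\one_\Omega\le1$, the left side of the lemma satisfies
\begin{equation}\label{eq:A1}
\Tr(XP)+U\sum_{x\in\Omega}\Big(\frac14+|m_x|^2\Big)\ge-\frac12\Tr|X|+U\sum_{x\in\Omega}\Big(\frac14+|m_x|^2\Big).
\end{equation}
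Let $G=\one_\Omega R^{-1}\one_\Omega$, with $R$ as in \eqref{eq:gap}. Expanding a square gives
\begin{equation}\label{eq:A2}
2\Tr|X|=\Tr(X^2G)+\Tr G^{-1}-\big\|G^{1/2}(|X|-G^{-1})\big\|_F^2.
\end{equation}
We estimate the three terms in turn. For large $U$ we have $U/3\le R\le U$ and $\|X\|\le U$. Also
\[
X^2=T_\Omega^2+U^2|m|^2-\{T_\Omega,V\},
\]
where every block of the anticommutator is traceless in spin, and the other two terms are scalar in spin.

The rows of $T_\Omega^2$ and $T^2$ agree at all but $C|\partial\Omega|$ sites of $\Omega$. By translation invariance and \eqref{eq:gap},
\[
\Tr(X^2G)\le2|\Omega|\Big(\avg R-\frac{2\Delta^2}U\Big)+4U\sum_{x\in\Omega}|m_x|^2+\frac CU|\partial\Omega|+\oL.
\]
The matrix $G^{-1}$ is a Schur complement of $R$. Hence $G^{-1}\le\one_\Omega R\one_\Omega$, and $\Tr G^{-1}\le2|\Omega|\avg R+\oL$.

For the last term, use $G\ge1/U$ and $\|X^2-G^{-2}\|_F\le2U\||X|-G^{-1}\|_F$. Since $G^{-2}$ is scalar in spin,
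\[
\big\|G^{1/2}(|X|-G^{-1})\big\|_F^2\ge\frac{\|X^2-G^{-2}\|_F^2}{4U^3}\ge\frac{\|\{T_\Omega,V\}\|_F^2}{4U^3}=\frac{\mc N}U.
\]
Substituting into \eqref{eq:A2}, we find
\[
\frac12\Tr|X|\le|\Omega|\Big(\avg R-\frac{\Delta^2}U\Big)+U\sum_{x\in\Omega}|m_x|^2-\frac{\mc N}{4U}+\frac CU|\partial\Omega|+\oL.
\]
The terms $U\sum|m_x|^2$ cancel in \eqref{eq:A1}, and the lemma follows from the definition of $a$. \qed

\section{Proof of \cref{lem:phi}}
\label{app:phi}
Suppose first that $\eta\le2d$. Define $\kappa\in(0,\pi/2]$ by $\eps(\kappa,\dots,\kappa)=\eta$, so that $\eta\asymp\kappa^2$ and $p\asymp\kappa^{d+2}$. By reflection symmetry we may assume $0\le q_i\le\pi$.

Consider $0<|q|\le\kappa/4$. On the cube $[3\kappa/4,3\kappa/2]^d$ we have $c\kappa\le\partial_i\eps\le3\kappa$ for all $i$. Put $h=c_1\kappa|q|$, with $c_1$ small. Then $\xi(k+q)\ge\xi(k)+3h$ for $k$ in the cube $K=[3\kappa/4,5\kappa/4]^d$. Fix $k_2,\dots,k_d$ within a small multiple of $\kappa$ of the center of $K$. As $k_1$ varies, $\xi$ covers an interval $[-c\kappa^2,0]$ with slope at most $3\kappa$. Hence the set $\{k\in K:-2h\le\xi(k)\le-h\}$ has measure at least $c\kappa^{d-2}h$. On this set the integrand of $\Phi$ is at least $h$. Thus $\Phi(q)\ge c\kappa^d|q|^2$, as required.

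For $|q|\ge\kappa/4$ we must show that $\Phi(q)\ge c\kappa^{d+2}$. If this fails, there is a sequence $(\kappa,q)$ in this range along which $\kappa^{-d-2}\Phi(q)\to0$. After passing to a subsequence, there are two possibilities.

Suppose $\kappa$ has a positive limit. By continuity, $\Phi(q)=0$ for some $\eta\in(0,2d]$ and some $q\ne0$. The Fermi sea $F=\{\xi<0\}$ then equals $F+q$ up to a null set. By symmetry, for every $j$,
\[
\int_Fe^{ik_j}\,dk=\frac1d\int_F\sum_i\cos k_i\,dk>0.
\]
Invariance of $F$ forces $e^{iq_j}=1$ for all $j$, which is a contradiction.

Suppose instead that $\kappa\to0$, and rescale $k=\kappa k'$. We may assume that $q/\kappa$ tends either to some $q'\ne0$ or to infinity. By dominated convergence, $(2\pi)^d\kappa^{-d-2}\Phi(q)$ tends to
\[
\int_{\mathbb R^d}\min\big((|k'+q'|^2-d)_+,\,(d-|k'|^2)_+\big)\,dk'
\qquad\text{or}\qquad\int_{\mathbb R^d}(d-|k'|^2)_+\,dk',
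\]
respectively. Both are positive, which is again a contradiction.

Finally, the shift $k\mapsto k+(\pi,\dots,\pi)$ shows that $\Phi$ is unchanged when $\eta$ is replaced by $4d-\eta$. This gives the bound for $2d<\eta\le4d-\eta_0$. \qed

\end{document}
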